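\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\RR}{\mathrm R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bA}{\mathbf A}
\newcommand{\Hs}{\dot H^1_\sigma}
\newcommand{\CC}{\mathscr C}
\newcommand{\sB}{\mathsf B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}}

\title[Optimal lower bound for the first critical field]{An optimal lower bound for the first critical field in the pinned three dimensional Ginzburg--Landau model}
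\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three dimensional magnetic Ginzburg--Landau functional with an arbitrary measurable pinning term $b\le a_\ep\le1$. Let $H^\ep_{c_1}$ be the value of the first critical field predicted by the weighted isoflux problem, and let $D_\ep$ be one plus the Dini integral of the pinning profile, truncated at scale $\ep$. We prove that below $H^\ep_{c_1}-KD_\ep$ the global minimizer is unique up to gauge and has no vortices, and we show by examples that the error $D_\ep$ is optimal in its whole range. In particular, the isoflux prediction can fail as a lower bound at leading order. We also prove an upper bound without further hypotheses. For a fixed H\"older pinning term, which includes the homogeneous model, the first critical field is $H^\ep_{c_1}+O(1)$ if and only if the isoflux problem has a maximizing curve.
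\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and brief state of the art}
A type-II superconductor expels a weak magnetic field. When the field reaches the \emph{first critical field} $H_{c_1}$, it enters the sample along vortex filaments, whose cost and location depend on the impurities of the material. The model for this situation is
$$
GL_\ep(\bu,\bA)=\frac12\int_\Omega|\nabla_\bA\bu|^2+\frac1{2\ep^2}(a_\ep-|\bu|^2)^2+\frac12\int_{\R^3}|\curl\bA-h_\ex H_{0,\ex}|^2 .
$$
Here
\begin{itemize}
\item $\Omega\subset\R^3$ is a bounded simply connected domain with connected $C^2$ boundary.
\item $a_\ep:\Omega\to[b,1]$ is measurable, and $b\in(0,1)$ is fixed.
\item $h_\ex>0$ is the intensity of the applied field, and $H_{0,\ex}=\curl A_{0,\ex}$ with $A_{0,\ex}\in H^1_{\rm loc}(\R^3,\R^3)$. We exclude the trivial case where $H_{0,\ex}\equiv0$ in $\Omega$.
\item $\bu\in H^1(\Omega,\C)$ and $\nabla_\bA=\nabla-i\bA$. After a change of gauge, $\bA-h_\ex A_{0,\ex}$ belongs to the space $\Hs$ of divergence-free fields in $L^6(\R^3,\R^3)$ with gradient in $L^2$.
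\end{itemize}
Let $\rho_\ep$ be the positive minimizer of $E_\ep(\rho)=\frac12\int_\Omega|\nabla\rho|^2+\frac1{2\ep^2}(a_\ep-\rho^2)^2$. It is continuous in $\overline\Omega$, and $b\le\rho_\ep^2\le1$. We call a configuration \emph{vortexless} if $|\bu|\ge\rho_\ep/2$, and we define $H_{c_1}$ as the infimum of those $h_\ex$ for which some global minimizer is not vortexless. Any number in $(0,1)$ could replace $1/2$. Throughout,
$$\Lambda:=|\log\ep|.$$

For $a_\ep\equiv1$, the leading order of $H_{c_1}$ was identified by Baldo, Jerrard, Orlandi, and Soner \cite{BJOS}, after work of Alama, Bronsard, and Montero \cite{ABM} on the ball. Rom\'an \cite{Rom2} proved a lower bound with error $O(\log\Lambda)$. Under non-degeneracy conditions on the isoflux problem, Rom\'an, Sandier, and Serfaty reduced the error to $O(1)$ in \cite{RSS1} and found the next term in \cite{RSS2}.

With pinning, D\'iaz-Vera and Rom\'an \cite[Theorem 1.2]{DR} introduced the value $H^\ep_{c_1}$ recalled below, and showed that the vorticity of minimizers tends weakly to zero when
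\begin{equation}\label{old}
h_\ex\le H^\ep_{c_1}-K\log\Lambda .
\end{equation}
They assume that a H\"older norm of $\rho_\ep$ is at most a power of $\Lambda$, that $a_\ep$ is constant near $\partial\Omega$, and that the isoflux ratio stays away from zero. A gap in \cite[Proposition 2.2]{DR} was noticed in \cite{Rom4} and repaired under additional regularity assumptions in \cite{Rom4,DRY}. We do not use that proposition. Assuming also $\|\nabla\rho_\ep\|_\infty\le C\Lambda^N$, D\'iaz-Vera, Rom\'an, and Yamamoto \cite{DRY} proved that $|\bu|/\rho_\ep\to1$ uniformly in the range \eqref{old}. Rom\'an \cite{Rom3} proved $H_{c_1}\le H^\ep_{c_1}+K\log\Lambda$ under the H\"older bound, provided that there are smooth, nearly optimal curves with controlled length and renormalized energy.

In this paper we remove all these hypotheses from the lower bound and find the error term that replaces $\log\Lambda$.

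\subsection{The London problem and the weighted isoflux problem}
Given a measurable weight $w:\Omega\to[b/4,1]$, let $(A_w,\phi_w)$ be the minimizer of
\begin{equation}\label{london}
\frac12\int_\Omega w|A-\nabla\phi|^2+\frac12\int_{\R^3}|\curl(A-A_{0,\ex})|^2
\end{equation}
over $A\in A_{0,\ex}+\Hs$ and $\phi\in H^1(\Omega)$ with zero average, and let $\mathcal J(w)$ be the minimum. Set $Q_w=A_w-\nabla\phi_w$ and $J_w=wQ_w$, both extended by zero outside $\Omega$. There is a unique field $B_w$ with
$$\curl B_w=J_w,\quad\diver B_w=0\quad\text{in }\Omega,\qquad B_w\times\nu=0\quad\text{on }\partial\Omega .$$
Its uniqueness, which is also used in \cite{DR}, is the reason for taking $\partial\Omega$ connected. For $w=\rho_\ep^2$ we write $A^0_\ep,\phi^0_\ep,B^0_\ep$.

A nonconstant Lipschitz curve $\gamma$ in $\overline\Omega$ is \emph{admissible} if it is closed or has both endpoints on $\partial\Omega$. We denote by $|\gamma|$ its length, by $|w\gamma|=\int_\gamma w\,ds$ its weighted length, and by $\ip\gamma B$ the circulation of $B$, which we call the flux of $\gamma$. For continuous $w$ and $B$, let
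$$\RR_w(\gamma,B)=\frac{\ip\gamma B}{|w\gamma|},\qquad\RR_w(B)=\sup_{\gamma\text{ admissible}}\RR_w(\gamma,B).$$
Restricting to simple curves gives the same supremum, by \cite[4.2.25]{Fed}. As in \cite{DR},
$$\RR_\ep:=\RR_{\rho_\ep^2}(B^0_\ep),\qquad H^\ep_{c_1}:=\frac{\Lambda}{2\RR_\ep}.$$
We shall see that $\RR_\ep$ always lies between two positive constants.

Two more quantities enter our results. With $\omega_w(r)=\sup_{|x-y|\le r}|w(x)-w(y)|$, they are
$$
D_\ep(w):=1+\int_\ep^1\omega_w(r)\frac{dr}r,\qquad
\ell_\ep(w,B):=\inf_{\gamma\text{ admissible}}\left\{|\gamma|+\Lambda\left(1-\frac{\RR_w(\gamma,B)}{\RR_w(B)}\right)\right\}.
$$
The first lies in $[1,1+\Lambda]$ and measures the roughness of the weight. The second measures how long a nearly optimal curve has to be. We write $D_\ep=D_\ep(\rho_\ep^2)$ and $\ell_\ep=\ell_\ep(\rho_\ep^2,B^0_\ep)$.

\subsection{The \texorpdfstring{$\ep$}{epsilon}-level estimate}
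For $\alpha\in(0,1)$ we use the Morrey norm
$$[J]_\alpha=\sup_{x\in\R^3,\,r>0}r^{-\frac12-\alpha}\|J\|_{L^2(B(x,r))},$$
fields on $\Omega$ being extended by zero. Let $\mathcal B_\alpha$ be the space of continuous divergence-free fields $B$ on $\overline\Omega$ with $B\times\nu=0$ on $\partial\Omega$ and $[\curl B]_\alpha<\infty$. Let $j(u)=(iu,\nabla u)$. The vorticity is $\mu(u,A)=\curl(j(u)+(1-|u|^2)A)$, and we set
\begin{gather*}
\ip{\mu(u,A)}B=\int_\Omega\big(j(u)+(1-|u|^2)A\big)\cdot\curl B,\\
F_{\ep,w}(u,A)=\frac12\int_\Omega w|\nabla_Au|^2+\frac{w^2}{2\ep^2}(1-|u|^2)^2+\frac12\int_{\R^3}|\curl A|^2 .
\end{gather*}

\begin{theorem}\label{thm:eps}
Let $\alpha\in(0,1)$ and $M\ge1$. There exist $K_0\ge1$ and $\ep_0>0$, depending only on $\Omega,\alpha,M$, with the following property. Let $w:\overline\Omega\to[1/M,1]$ be continuous, and let $B\in\mathcal B_\alpha$ satisfy $[\curl B]_\alpha\le M$ and $\RR_w(B)=1$. Then, for $\ep<\ep_0$ and every $(u,A)\in H^1(\Omega,\C)\times\Hs$ with $|u|\le M$,
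\begin{equation}\label{main ineq}
F_{\ep,w}(u,A)\ge\frac12\left(\Lambda-K_0D_\ep(w)+\frac{\ell_\ep(w,B)}{K_0}\right)|\ip{\mu(u,A)}B| .
\end{equation}
\end{theorem}

Unlike the estimates of \cite{Rom1,DR}, this inequality has no $\log\Lambda$ loss and no additive remainder. Because there is no remainder, it gives uniqueness of the minimizer, and no clearing-out theorem is needed.

The proof splits the energy at a scale $s$ close to a small power of $\ep$. The scales above $s$ are captured by completing a square with a test field, built from a calibration of the isoflux problem. What is left is a Ginzburg--Landau energy with a vector potential of size $1/s$, for which a ball construction up to scale $s$ loses only a constant. The two bounds involve the lengths of the vortex at two different resolutions, and we choose $s$ so that the corresponding excess lengths are comparable.

\subsection{Main results}

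\begin{theorem}\label{thm:main}
There exist $K,\ep_0,\vartheta>0$, depending only on $\Omega$, $b$, and the applied field, such that the following holds for every $\ep<\ep_0$ and every measurable $a_\ep:\Omega\to[b,1]$. If
\begin{equation}\label{range}
h_\ex\le\max\left\{H^\ep_{c_1}-KD_\ep+\frac{\ell_\ep}K,\ bH^\ep_{c_1}-K\right\},
\end{equation}
then $GL_\ep$ has a unique global minimizer $(\bu,\bA)$ up to gauge. Letting
$$(u,A)=(\rho_\ep^{-1}\bu e^{-ih_\ex\phi^0_\ep},\bA-h_\ex A^0_\ep),$$
we have
\begin{enumerate}
\item[(a)] $\|1-|u|\|_{L^\infty(\Omega)}+\|\mu(u,A)\|_{L^1(\Omega)}\le\ep^\vartheta$,
\item[(b)] $0\le GL_\ep(\rho_\ep e^{ih_\ex\phi^0_\ep},h_\ex A^0_\ep)-GL_\ep(\bu,\bA)\le\ep^\vartheta$.
\end{enumerate}
Moreover, $\ell_\ep\le K\Lambda^{1/2}$ and
\begin{equation}\label{two sided}
-KD_\ep+\frac{\ell_\ep}K\le H_{c_1}-H^\ep_{c_1}\le KD_\ep+K\ell_\ep\log\Lambda .
\end{equation}
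\end{theorem}

The H\"older hypothesis of \cite{DR} alone gives $D_\ep\le C\log\Lambda$, and hence the range \eqref{old}. The hypotheses of \cite{Rom3} give $\ell_\ep\le C$, so that \eqref{two sided} contains the upper bound for $H_{c_1}$ proved there. By Lemma~\ref{lem:profile}, $D_\ep\le CD_\ep(a_\ep)$ for continuous $a_\ep$. Thus the error in the lower bound is $O(1)$ for uniformly Dini continuous pinning terms, and $H_{c_1}\sim H^\ep_{c_1}$ for equicontinuous ones.

The term $D_\ep$ in the lower bound cannot be improved, whatever its size.

\begin{theorem}\label{thm:sharp}
For every $b\in(0,1)$ there exist a smooth convex domain $\Omega$, a bounded field $H_{0,\ex}$, and $c,C,\ep_0>0$ with the following property. For every $\ep<\ep_0$ and every integer $n\in[C,\Lambda]$ there is a smooth $a_\ep:\Omega\to[b,1]$, constant in a fixed neighborhood of $\partial\Omega$, such that
$$\|\nabla\rho_\ep\|_\infty\le C2^n,\qquad D_\ep\le Cn,\qquad H_{c_1}\le H^\ep_{c_1}-cn .$$
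\end{theorem}

Taking $n\approx\log\Lambda$ shows that \eqref{old} is optimal under the hypotheses of \cite{DR,DRY}. Taking $n\approx\Lambda$ shows that, for general pinning terms, even $H_{c_1}\ge(1-o(1))H^\ep_{c_1}$ is false.

Our last result is new even for $a\equiv1$, since it assumes no non-degeneracy.

\begin{theorem}\label{thm:fixed}
Let $a_\ep=a$ be H\"older continuous and independent of $\ep$, and let $\RR_0=\RR_a(B_a)$. If some admissible curve attains $\RR_0$, then
$$H_{c_1}=\frac{|\log\ep|}{2\RR_0}+O(1)\quad\text{as }\ep\to0 .$$
Otherwise $H_{c_1}-|\log\ep|/(2\RR_0)\to+\infty$. Both cases occur for $a\equiv1$.
\end{theorem}

\begin{remark}
We do not determine the exact dependence on $\ell_\ep$: the two sides of \eqref{two sided} differ there by a factor $\log\Lambda$. Nor do we study fields of size $\ep^{-\beta}$, for which we refer to \cite{Rom4}.
\end{remark}

\subsection*{Outline of the paper}
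Section~\ref{sec:meissner} constructs the Meissner solution and splits the energy around it. Section~\ref{sec:iso} treats the isoflux problem. Section~\ref{sec:main} proves Theorems~\ref{thm:main}--\ref{thm:fixed}, and Section~\ref{sec:eps} proves Theorem~\ref{thm:eps}. The letters $c,C$ denote positive constants that depend only on the fixed data, and $\ep$ is always small.

\section{Meissner solution and energy splitting}\label{sec:meissner}

\subsection{Vector fields with a Morrey bound}

\begin{lemma}\label{lem:morrey}
Let $J$ vanish outside $\Omega$ and satisfy $[J]_\alpha\le1$.
\begin{enumerate}
\item For every $v\in H^1(\Omega)$,
\begin{equation}\label{trace}
\|vJ\|_2\le C\ep^\alpha\big(\|\nabla v\|_2+\ep^{-1}\|v\|_2\big).
\end{equation}
\item Let $d$ be the distance to a union of curves of total length $N$, each of length at least $\tau>0$. Then, for $r\le1$ and with $C$ depending also on $\tau$,
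\begin{equation}\label{tubes}
|\{d<r\}|\le CNr^2,\qquad\int_{\{d<r\}}|J|^2\le CNr^{2\alpha},\qquad\int_{\{d<r\}}\frac{|J|}d\le CNr^\alpha .
\end{equation}
\item Suppose $\diver J=0$ in $\R^3$, and let $\hat B=\curl(-\Delta)^{-1}J$. There is a unique $B\in\mathcal B_\alpha$ with $\curl B=J$. The field $B-\hat B$ is a gradient in $\overline\Omega$, we have $\|B\|_{C^{0,\alpha}(\overline\Omega)}+\|\hat B\|_{C^{0,\alpha}(\R^3)}\le C$, and
\begin{equation}\label{short}
|\ip\gamma B|\le C\min(|\gamma|,|\gamma|^{1+\alpha})\quad\text{for every admissible }\gamma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $G(x)=e^{-|x|/\ep}/(4\pi|x|)$. Summing over dyadic shells gives $\|G*|J|^2\|_\infty\le C\ep^{2\alpha}$. By Schur's test, $|J|(\ep^{-2}-\Delta)^{-1}|J|$ has norm at most $C\ep^{2\alpha}$ on $L^2(\R^3)$. This is equivalent to \eqref{trace} on $\R^3$. It remains to extend $v$ by an operator bounded on both $L^2$ and $H^1$.

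(2) The set $\{d<r\}$ is covered by $CN/r$ balls of radius $2r$, which gives the first two bounds. The third follows by Cauchy--Schwarz and dyadic summation.

(3) We have $\int_{B(x,r)}|J|\le Cr^{2+\alpha}$. The Biot--Savart kernel is $O(|x|^{-2})$ and its gradient is $O(|x|^{-3})$, so dyadic summation bounds $\hat B$ in $C^{0,\alpha}$. Our assumptions make $\partial\Omega$ a topological sphere. As $\curl\hat B=0$ outside $\Omega$, we have $\hat B=\nabla\psi$ in an exterior collar, with $\psi\in C^{1,\alpha}$. The harmonic extension $\tilde\psi$ of $\psi|_{\partial\Omega}$ is bounded in $C^{1,\alpha}(\overline\Omega)$ by \cite[Section 8.11]{GT}, and $B=\hat B-\nabla\tilde\psi$ is the required field. Two such fields differ by the gradient of a harmonic function which is constant on $\partial\Omega$, so they coincide.

An admissible curve can be closed by a path in $\partial\Omega$ of length at most $C|\gamma|$ without changing its flux. On a closed curve we may subtract a constant from $B$, and \eqref{short} follows.
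\end{proof}

\subsection{Regularity of the London problem}
The Euler--Lagrange equations of \eqref{london} are $\diver J_w=0$ in $\R^3$ and
\begin{equation}\label{EL}
\int_\Omega J_w\cdot A+\int_{\R^3}\curl(A_w-A_{0,\ex})\cdot\curl A=0\quad\text{for all }A\in\Hs .
\end{equation}

\begin{lemma}\label{lem:london}
There is $\alpha=\alpha(\Omega,b)\in(0,\frac14]$ such that, for all measurable $w,w':\Omega\to[b/4,1]$,
$$[Q_w]_\alpha\le C,\qquad\|J_w-J_{w'}\|_2\le C\|w-w'\|_\infty,\qquad\|B_w-B_{w'}\|_\infty\le C\|w-w'\|_\infty^\alpha .$$
\end{lemma}

\begin{proof}
Comparison with $(A_{0,\ex},0)$ bounds $A_w$ in $L^6(\Omega)$ and $\phi_w$ in $H^1(\Omega)$. The function $\phi_w$ solves $\diver(w\nabla\phi_w)=\diver(wA_w)$ with the conormal boundary condition. Since $6>3$, the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}, applied after flattening and reflection near $\partial\Omega$, bounds $\phi_w$ in $C^{0,2\alpha}(\overline\Omega)$ for some $\alpha\le\frac14$. By Caccioppoli's inequality, for $r\le1$,
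$$\int_{B(x,r)\cap\Omega}|\nabla\phi_w|^2\le Cr^{1+4\alpha}+C\int_{B(x,2r)\cap\Omega}|A_w|^2\le Cr^{1+4\alpha}.$$
Hence $[Q_w]_{2\alpha}\le C$, which implies the first bound. Subtracting the Euler--Lagrange equations gives
$$\int_\Omega w|Q_w-Q_{w'}|^2+\int_{\R^3}|\curl(A_w-A_{w'})|^2=\int_\Omega(w'-w)Q_{w'}\cdot(Q_w-Q_{w'}),$$
and the second bound follows. Finally, with $\eta=\|w-w'\|_\infty\le1$,
$$\|J_w-J_{w'}\|_{L^2(B(x,r))}\le C\min(\eta,r^{\frac12+2\alpha})\le C\eta^\alpha r^{\frac12+\alpha},$$
so Lemma~\ref{lem:morrey}(3) gives the third.
\end{proof}

When dealing with $GL_\ep$, we always use this exponent $\alpha$.

\subsection{The exact splitting}
We recall that the Neumann heat kernel of $-\diver(w\nabla\,\cdot\,)$ in $\Omega$, for measurable $b\le w\le1$, satisfies
\begin{equation}\label{heat}
0\le k_t(x,y)\le C\min(t,1)^{-3/2}e^{-|x-y|^2/(Ct)},
\end{equation}
with $C=C(\Omega,b)$; see \cite[Section 3.2]{Dav}. The next result applies the factorization of Lassoued and Mironescu \cite{LM} to a true solution. This removes the remainder from the splitting in \cite[Proposition 1.1]{DR}.

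\begin{prop}\label{prop:split}
Let $h=h_\ex\le\Lambda^2$. There is $v\in H^1(\Omega)$ with $1-Ch^2\ep^{2\alpha}\le v\le1$ such that, setting $f=\rho_\ep v$ and $\mathcal M=(fe^{ih\phi_{f^2}},hA_{f^2})$, we have
\begin{equation}\label{split}
GL_\ep(fue^{ih\phi_{f^2}},hA_{f^2}+A)=GL_\ep(\mathcal M)+F_{\ep,f^2}(u,A)-h\ip{\mu(u,A)}{B_{f^2}}
\end{equation}
for all $u\in H^1\cap L^\infty(\Omega,\C)$ and $A\in\Hs$. The configuration $\mathcal M$ satisfies {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:main} with $\vartheta=\alpha/2$. No vortexless configuration with $|\bu|\le1$ has less energy than $\mathcal M$.
\end{prop}

\begin{proof}
\step1{Construction} By the equation for $\rho_\ep$,
\begin{multline}\label{LM}
GL_\ep(\rho_\ep ve^{ih\phi},hA)=E_\ep(\rho_\ep)+\frac12\int_\Omega\rho_\ep^2|\nabla v|^2+\frac{\rho_\ep^4}{2\ep^2}(1-v^2)^2\\
+\frac{h^2}2\int_\Omega\rho_\ep^2v^2|A-\nabla\phi|^2+\frac{h^2}2\int_{\R^3}|\curl(A-A_{0,\ex})|^2 .
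\end{multline}
The direct method gives a minimizer over $(v,A,\phi)$ with $\frac12\le v\le1$. For it, $(A,\phi)=(A_{f^2},\phi_{f^2})$. Write $Q=Q_{f^2}$. Truncating $v$ at $1$ does not increase \eqref{LM}, so all upward variations of $v$ are allowed. They show that $z=1-v$ satisfies
$$\int_\Omega\rho_\ep^2\nabla z\cdot\nabla\xi+\frac{b^2}{2\ep^2}z\xi\le h^2\int_\Omega|Q|^2\xi\qquad\text{for }0\le\xi\in H^1(\Omega).$$
The right-hand side is continuous on $H^1(\Omega)$ by \eqref{trace}. The comparison principle, \eqref{heat}, and $[Q]_\alpha\le C$ give
$$z\le Ch^2\int_0^\infty e^{-b^2t/(2\ep^2)}\min(t,1)^{\alpha-1}\,dt\le Ch^2\ep^{2\alpha}.$$
So the constraint $v\ge\frac12$ is inactive, and $f$ is a weak solution of the Neumann problem for $-\Delta f+h^2|Q|^2f=\ep^{-2}f(a_\ep-f^2)$.

\step2{The splitting} We expand
\begin{multline*}
|\nabla_{hQ+A}(fu)|^2=|u|^2(|\nabla f|^2+h^2f^2|Q|^2)+f\nabla f\cdot\nabla|u|^2\\
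+f^2|\nabla_Au|^2-2hJ_{f^2}\cdot(j(u)-|u|^2A).
\end{multline*}
Identity \eqref{split} follows by testing the equation for $f$ with $\frac12f(|u|^2-1)$ and using \eqref{EL} for the cross term of the magnetic energy.

\step3{Items (a) and (b)} We have $\mathcal J(\rho_\ep^2)-\mathcal J(f^2)\le C\|z\|_\infty$. Comparing with $v\equiv1$ in \eqref{LM}, we see that the energy difference in (b) and $\|\nabla v\|_2^2$ both lie in $[0,Ch^4\ep^{2\alpha}]$. The vorticity in (a) equals $h\curl\big((1-v^2)(Q_{f^2}-Q_{\rho_\ep^2})\big)$ in $\Omega$. Its $L^1$ norm is at most $Ch(\|\nabla v\|_2+\|z\|_\infty)\le Ch^3\ep^\alpha$.

\step4{Vortexless configurations} If $\frac12\le|u|\le C$, then $j(u)/|u|^2$ is curl-free, hence a gradient, and so it is orthogonal to $J_{f^2}$. By \eqref{trace},
$$|\ip{\mu(u,A)}{B_{f^2}}|=\left|\int_\Omega(1-|u|^2)\Big(A-\frac{j(u)}{|u|^2}\Big)\cdot J_{f^2}\right|\le C\ep^\alpha F_{\ep,f^2}(u,A).$$
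The last assertion now follows from \eqref{split}.
\end{proof}

\begin{lemma}\label{lem:profile}
If $a_\ep$ is continuous, then $\|\rho_\ep^2-a_\ep\|_\infty\le C\omega_{a_\ep}(\ep)$. In particular, $D_\ep\le CD_\ep(a_\ep)$.
\end{lemma}

\begin{proof}
Let $\eta=\omega_{a_\ep}(\ep)$, so that $\omega_{a_\ep}(r)\le C(1+r/\ep)\eta$. Let $\sigma$ solve the Neumann problem for $\sigma-\ep^2\Delta\sigma=\sqrt{a_\ep}$. Then $\sqrt b\le\sigma\le1$, and $|\sigma-\sqrt{a_\ep}|\le C\eta$ by \eqref{heat}. The quotient $q=\rho_\ep/\sigma$ solves the Neumann problem for
$$-\ep^2\diver(\sigma^2\nabla q)=\sigma\rho_\ep\big(\sigma^2(1-q^2)+O(\eta)\big).$$
The maximum principle gives $|1-q^2|\le C\eta$.
\end{proof}

\section{Weighted isoflux problem}\label{sec:iso}

In this section $w$ and $B$ are as in Theorem~\ref{thm:eps}, and $\omega=\omega_w$.

\subsection{Calibrations}
The first lemma only needs $\RR_w(B)\le1$. Its starting point is the analogue of the dual formula for Ma\~n\'e's critical value \cite{CIPP}.

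\begin{lemma}\label{lem:cal}
There is a field $X^0$ with $|X^0|\le w\mathbf 1_\Omega$ and $\curl X^0=\mathbf 1_\Omega\curl B$ in $\R^3$. For small $\delta>0$ there is $X^\delta\in C_c^\infty(\Omega,\R^3)$, vanishing within distance $\delta$ of $\partial\Omega$, such that
$$|X^\delta|\le w+C\omega(C\delta)+C\delta,\qquad|\nabla X^\delta|\le C/\delta,\qquad[\curl X^\delta]_\alpha\le C,$$
and
\begin{equation}\label{XB}
|\ip\gamma{X^\delta-B}|\le C\delta^\alpha|\gamma|\quad\text{for every admissible }\gamma .
\end{equation}
Moreover, $\curl X^\delta\to\curl B$ in $L^2(\Omega)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\varphi(x)$ be the infimum of $|w\gamma|-\ip\gamma B$ over curves in $\overline\Omega$ from $\partial\Omega$ to $x$. Joining $x$ to a nearest boundary point and using $\RR_w(B)\le1$, we get $|\varphi|\le C\dist(\cdot,\partial\Omega)$. Appending a short segment shows that $\varphi$ is Lipschitz and that $(B+\nabla\varphi)\cdot e\le w$ a.e., for every unit vector $e$. We set $X^0=(B+\nabla\varphi)\mathbf 1_\Omega$.

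Fix $V\in C_c^\infty(\R^3,\R^3)$ with $V\cdot\nu\ge3$ on $\partial\Omega$, and let $\Phi(x)=x+\delta V(x)$. The pull-back $\Phi^*X^0=D\Phi^T(X^0\circ\Phi)$ vanishes outside $\Omega$ and within distance $2\delta$ of $\partial\Omega$. Let $X^\delta$ be its mollification at scale $\delta$. Since pull-back commutes with the exterior derivative, all the claims except \eqref{XB} are immediate.

For \eqref{XB}, we may close $\gamma$ along $\partial\Omega$. As $X^0-\hat B$ is a gradient in $\R^3$, the field $X^\delta$ differs by a gradient from the mollification of $\Phi^*\hat B$. The latter equals $\hat B+O(\delta^\alpha)$, and $\hat B-B$ is a gradient in $\overline\Omega$.
\end{proof}

\begin{prop}\label{prop:R}
For every measurable $w':\Omega\to[b/4,1]$ we have $c\le\RR_1(B_{w'})\le C$. In particular, $c\le\RR_\ep\le C$.
\end{prop}

\begin{proof}
The upper bound is \eqref{short}. We have $\mathcal J(w')\ge\mathcal J(b/4)>0$, because $\mathcal J(b/4)=0$ would force $H_{0,\ex}=0$ in $\Omega$. Take $R>\RR_1(B_{w'})$, and let $X^0$ correspond to $B_{w'}/R$ and the weight $1$. Testing \eqref{EL} with $A_{w'}-A_{0,\ex}$ gives
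\[2\mathcal J(w')=\int_\Omega J_{w'}\cdot A_{0,\ex}=R\int_\Omega X^0\cdot H_{0,\ex}\le R\|H_{0,\ex}\|_{L^1(\Omega)} .\qedhere\]
\end{proof}

\begin{lemma}\label{lem:flux}
Let $\Gamma$ be a finite sum of admissible curves. Suppose that $\curl j=2\pi\Gamma$ in $\Omega$ and that $\min(1,\dist(\cdot,\Gamma))\,|j|$ is bounded. Then $\int_\Omega j\cdot\curl B'=2\pi\ip\Gamma{B'}$ for every $B'\in\mathcal B_\alpha$.
\end{lemma}

\begin{proof}
Scale $B'$ so that $\RR_1(B')\le1$, test the equation with the corresponding $X^\delta$, and let $\delta\to0$. By \eqref{tubes}, the $r$-neighborhood of $\Gamma$ contributes $O(r^\alpha)$ to the integral, uniformly in $\delta$. Outside it, $j$ is bounded and $L^2$ convergence applies.
\end{proof}

\subsection{Nearly optimal curves}
We call an admissible curve $\gamma$ \emph{taut} if $\RR_w(\gamma,B)\ge\frac12$ and no admissible curve of length at most $|\gamma|$ has a larger ratio. By \eqref{short}, its length $L$ is at least $c$. We parametrize it by arc length on $[0,L]$ and let $\|t-t'\|=\min(|t-t'|,L-|t-t'|)$. A pair $(t,t')$ is an \emph{end pair} if $\gamma$ is not closed and $\|t-t'\|\ne|t-t'|$.

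\begin{lemma}\label{lem:taut}
We have $\ell_\ep(w,B)\le C\Lambda^{1/2}$, and this infimum is attained by a taut curve. There is a small constant $\tau_0>0$ such that, if $\gamma$ is taut and $\tau=\|t-t'\|\le\tau_0$, then
\begin{equation}\label{chord}
\frac{\tau}{|\gamma(t)-\gamma(t')|}\le
\begin{cases}C&\text{for end pairs},\\ 1+C\omega(\tau)+C\tau^\alpha&\text{otherwise}.\end{cases}
\end{equation}
Let $d_\gamma=\min\{|\gamma(t)-\gamma(t')|:\|t-t'\|\ge\tau_0\}$. If $\gamma$ attains $\ell_\ep(w,B)$, then $d_\gamma\ge c/\Lambda$. If $\RR_w(B)$ is attained, then some maximizer has $d_\gamma>0$.
\end{lemma}

\begin{proof}
Take a curve with ratio at least $1-\Lambda^{-1/2}$. If it is longer than $2\Lambda^{1/2}$, cut it into arcs with lengths in $[\Lambda^{1/2},2\Lambda^{1/2}]$, and join each cutting point to $\partial\Omega$ by a segment, run in both directions. This preserves the total flux and multiplies the weighted length by at most $1+C\Lambda^{-1/2}$. One of the resulting curves gives the bound on $\ell_\ep(w,B)$.

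Curves of bounded length and ratio at least $\frac12$ are compact for uniform convergence. Along such sequences the flux is continuous and bounded below by a positive constant, and both lengths are lower semicontinuous. So the infimum is attained, necessarily by a taut curve. For the same reason, if maximizers of the ratio exist, there is a shortest one.

Let $x=\gamma(t)$, $y=\gamma(t')$, and let $\tau'\le(1+C|x-y|)|x-y|$ be their geodesic distance in $\overline\Omega$. To prove \eqref{chord} we may assume $\tau'\le\tau$. Replace the portion of $\gamma$ of length $\tau$ by the geodesic. For an end pair this portion consists of the two ends, and the new curve is closed. By \eqref{short} the flux changes by at most $C\tau^{1+\alpha}$. Since $\gamma$ is taut, the weighted length drops by at most $C\tau^{1+\alpha}$. Thus $\tau/M-\tau'\le C\tau^{1+\alpha}$, which gives $\tau\le C\tau'$ for small $\tau_0$. If the pair is not an end pair, we also get $w(x)(\tau-\tau')-2\tau\omega(\tau)\le C\tau^{1+\alpha}$. This proves \eqref{chord}.

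Finally, cut $\gamma$ at a pair realizing $d_\gamma$ and reconnect along a geodesic. We obtain two admissible curves of length at most $L-\tau_0+Cd_\gamma$, and one of them has ratio at least $\RR_w(\gamma,B)-Cd_\gamma$. If $\gamma$ attains $\ell_\ep(w,B)$, this forces $\tau_0\le C\Lambda d_\gamma$. If $\gamma$ is a shortest maximizer, it excludes $d_\gamma=0$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{A test configuration}
As in \cite{ABM,RSS2,Rom3}, we use the Biot--Savart law. Here the curve is only Lipschitz.

\begin{prop}\label{prop:test}
Let $w,B$ be as in Theorem~\ref{thm:eps}, and let $\gamma$ be a taut curve of length $L$ with $d_\gamma>0$. There is $u\in H^1(\Omega,\C)$ with $|u|\le1$ such that
$$F_{\ep,w}(u,0)\le\pi|w\gamma|\big(\Lambda+CD_\ep(w)+CL\log(2+1/d_\gamma)\big)$$
and $|\ip{\mu(u,0)}{B'}-2\pi\ip\gamma{B'}|\le CL^2\ep^\alpha[\curl B']_\alpha$ for all $B'\in\mathcal B_\alpha$.
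\end{prop}

\begin{proof}
By \eqref{chord}, applied on arcs of length $\tau_0$,
\begin{equation}\label{ahlfors}
|\{t:|\gamma(t)-x|<r\}|\le CLr\quad\text{for all }x,r .
\end{equation}
Let $k(z,\xi)=\xi\times z/(2|z|^3)$ and $j_\gamma(z)=\int_0^Lk(z-\gamma(t),\gamma'(t))\,dt$. If $\gamma$ has distinct endpoints $p,q$, we close it outside $\overline\Omega$ by two normal segments of fixed length and a path on a parallel surface. The field $j'$ of the added arc satisfies $|j'(z)|\le C|z-p|^{-1}+C|z-q|^{-1}$ in $\Omega$. Hence, by \eqref{ahlfors},
$$\int_\Omega|j'|^2+|j'||j_\gamma|\le C+C\sum_{x\in\{p,q\}}\int_0^L\log\frac C{|\gamma(t)-x|}\,dt\le CL .$$
If $\gamma$ is closed, let $j'=0$. By the linking number formula, $j_\gamma+j'=\nabla\theta$ in $\Omega\setminus\gamma$, with $\theta$ defined modulo $2\pi$. With $d=\dist(\cdot,\gamma)$, we set
$$u=\min\big(1,(d/\ep-1)_+\big)e^{i\theta}.$$
Since $|\nabla\theta|\le CL/d$, the vorticity estimate follows from Lemma~\ref{lem:flux} and \eqref{tubes}. Moreover, $F_{\ep,w}(u,0)\le\frac12\int_{\Omega\cap\{d>\ep\}}w|j_\gamma|^2+CL$.

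Extend $w$ to $\R^3$ by its value at a nearest point of $\overline\Omega$, so that $|w(z)-w(x)|\le\omega(2|z-x|)$ for $x\in\overline\Omega$. Let $k_\ep$ be a radial mollification of $k$ at scale $\ep$. Then $|k_\ep|\le C(|z|+\ep)^{-2}$, and $k_\ep=k$ for $|z|>\ep$ by harmonicity. Writing $x=\gamma(t)$ and $y=\gamma(t')$, we get
$$\int_{\{d>\ep\}}w|j_\gamma|^2\le\iint\mathcal K_w\,dt\,dt',\qquad\mathcal K_w=\int_{\R^3}w(z)\,k_\ep(z-x,\gamma'(t))\cdot k_\ep(z-y,\gamma'(t'))\,dz .$$
We always have $|\mathcal K_w|\le C/|x-y|$. By \eqref{ahlfors}, the pairs with $\|t-t'\|\ge\tau_0$ contribute at most $CL^2\log(2+1/d_\gamma)$. By \eqref{chord}, the remaining end pairs contribute at most $C$.

For fixed $t$, let $I_t$ be the set of the other $t'$. Plancherel's formula gives the Oseen kernel
$$\int_{\R^3}k(z-x,\xi)\cdot k(z-y,\xi')\,dz=\frac\pi2\,\frac{\xi\cdot\xi'+(\xi\cdot e)(\xi'\cdot e)}{|x-y|},\qquad e=\frac{x-y}{|x-y|}.$$
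As $1/|x|$ is superharmonic, $\mathcal K_1\le\min(\pi/|x-y|,C/\ep)$. Then \eqref{chord} yields $\int_{I_t}\mathcal K_1\,dt'\le2\pi\Lambda+CD_\ep(w)$.

It remains to freeze the weight. The function $G(z)=\int_{I_t}|z-\gamma(t')|^{-2}dt'$ is $O(|z-x|^{-2})$ for $|z-x|\ge1$, and by \eqref{chord},
$$\int_{B(x,r)}G\le C\int_0^\infty\min(r,r^3\tau^{-2})\,d\tau\le Cr^2 .$$
Summing over dyadic shells, we find
$$\int_{I_t}|\mathcal K_w-w(x)\mathcal K_1|\,dt'\le C\int_{\R^3}\frac{\omega(2|z-x|)}{(|z-x|+\ep)^2}G(z)\,dz\le CD_\ep(w).$$
Integration in $t$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Write $h=h_\ex$. By Proposition~\ref{prop:R} and Lemma~\ref{lem:taut}, $\ell_\ep\le C\Lambda^{1/2}$ and all the intensities involved are $O(\Lambda)$. So Proposition~\ref{prop:split} applies, and with Lemma~\ref{lem:london} it gives
\begin{equation}\label{close}
(1-\ep^\alpha)\rho_\ep^2\le f^2\le\rho_\ep^2,\qquad\|B_{f^2}-B^0_\ep\|_\infty\le C\ep^{\alpha^2}.
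\end{equation}
Global minimizers exist by the direct method, and satisfy $|\bu|\le1$ by truncation.

\step1{Below the critical field} Let $w=(1-\ep^\alpha)\rho_\ep^2$ if the maximum in \eqref{range} is its first entry, and $w=(1-\ep^\alpha)b$ otherwise. Let $R=\RR_w(B_{f^2})\in[c,C]$. In the first case, \eqref{close} gives
$$R=\RR_\ep+O(\ep^{\alpha^2}),\qquad D_\ep(w)\le D_\ep,\qquad\ell_\ep(w,B_{f^2})=\ell_\ep+o(1).$$
In the second, $R\le\RR_\ep/b+O(\ep^{\alpha^2})$ and $D_\ep(w)=1$. In both cases, if $K$ is large, \eqref{range} implies
$$2hR\le\Theta-1,\qquad\text{where }\Theta:=\Lambda-K_0D_\ep(w)+\ell_\ep(w,B_{f^2})/K_0\le2\Lambda .$$
Write a global minimizer in the form \eqref{split}, so that $|u|\le2/\sqrt b$. Theorem~\ref{thm:eps}, applied to $B_{f^2}/R$, and the inequality $F_{\ep,w}\le F_{\ep,f^2}$ give
$$0\ge GL_\ep(\bu,\bA)-GL_\ep(\mathcal M)\ge\Big(1-\frac{2hR}\Theta\Big)F_{\ep,f^2}(u,A)\ge\frac{F_{\ep,f^2}(u,A)}{2\Lambda}.$$
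Thus $A=0$ and $u$ is a constant of modulus one. The minimizer is therefore $\mathcal M$, up to gauge. This proves uniqueness, (a), (b), and the first inequality in \eqref{two sided}.

\step2{Above the critical field} Apply Proposition~\ref{prop:test} with $w=\rho_\ep^2$, $B=B^0_\ep/\RR_\ep$, and a curve attaining $\ell_\ep$. This curve has $L\le\ell_\ep$, ratio at least $1-\ell_\ep/\Lambda$, and $d_\gamma\ge c/\Lambda$. By \eqref{close},
$$F_{\ep,f^2}(u,0)-h\ip{\mu(u,0)}{B_{f^2}}\le\pi|w\gamma|\Big(\Lambda+CD_\ep+C\ell_\ep\log\Lambda-2h\RR_\ep\big(1-\tfrac{\ell_\ep}\Lambda\big)\Big).$$
This is negative for $h=H^\ep_{c_1}+KD_\ep+K\ell_\ep\log\Lambda$ with $K$ large. The minimal energy is then less than $GL_\ep(\mathcal M)$, and by Proposition~\ref{prop:split} no minimizer is vortexless. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
We perturb a constant pinning term around a straight optimal curve, in a way that lowers the energy of the vortex and preserves a calibration. Let $(\varrho,\theta,x_3)$ be cylindrical coordinates and $a_0=(1+b)/2$.

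\step1{The domain and the field} Take a smooth bounded convex $\Omega$ with
$$\{\varrho<1,\ |x_3|<1\}\subset\Omega\subset\{|x_3|<1\}.$$
Let $\beta\in C_c^\infty([0,1))$ satisfy $0\le\beta\le1$ and $\beta=1$ on $[0,\frac12]$. Set
$$B=a_0\beta(\varrho)e_3,\qquad A^*=\curl(\beta(\varrho)e_3),\qquad J=a_0A^*\mathbf 1_\Omega,\qquad A_{0,\ex}=A^*+(-\Delta)^{-1}J .$$
Then $B\in\mathcal B_\alpha$ and $\curl B=J$. Since $A^*=0$ for $\varrho<\frac12$, the pair $(A^*,0)$ solves the Euler--Lagrange equations of \eqref{london} for every weight $w$ that equals $a_0$ on $\{\varrho\ge\frac12\}$. For all these weights, $B_w=B$.

\step2{The building block} For $\psi_0\in C_c^\infty(B(e_1,\frac14))$, consider
$$\mathcal G(\psi_0)=\int_{B(e_1,1/4)}|e_3+\nabla\psi_0|\,\big|\nabla\theta-\tfrac25\nabla\psi_0\big|^2-|\nabla\theta|^2 .$$
Its first variation at $0$ vanishes, because $\theta$ is harmonic and $|\nabla\theta|$ does not depend on $x_3$. Its quadratic term is
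$$\int\tfrac12\big((\partial_1\psi_0)^2+(\partial_2\psi_0)^2\big)|\nabla\theta|^2-\tfrac45\,\partial_3\psi_0\,\nabla\theta\cdot\nabla\psi_0+\tfrac4{25}|\nabla\psi_0|^2 .$$
For $\psi_0=p^{-1}\chi(x)\sin(p(x_2+2x_3))$, this tends to $\frac12\int\chi^2(\frac12|\nabla\theta|^2-\frac85\partial_2\theta+\frac45)$ as $p\to\infty$. At $e_1$ we have $\nabla\theta=e_2$, and the bracket equals $-\frac3{10}$. We choose a cutoff $\chi$ supported near $e_1$, then $p$ large, and finally multiply $\psi_0$ by a small constant. This gives a fixed $\psi_0$ with
$$\mathcal G(\psi_0)<0,\qquad b\le a_0|e_3+\nabla\psi_0|\le1 .$$

\step3{The pinning term} For $r\in\{2^{-2},\dots,2^{-n-1}\}$ and $z\in r\mathbb Z\cap[-\frac12,\frac12]$, the balls $B(re_1+ze_3,r/4)$ are disjoint and lie in $\{\ep<\varrho<\frac12,\ |x_3|<\frac34\}$. Set
$$\psi=\sum_{r,z}r\,\psi_0\Big(\frac{x-ze_3}r\Big),\qquad\varphi=-\frac25\sum_{r,z}\psi_0\Big(\frac{x-ze_3}r\Big),\qquad a_\ep=a_0|e_3+\nabla\psi| .$$
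Then $|\nabla a_\ep|\le C2^n$, and Lemma~\ref{lem:profile} gives $|\rho_\ep^2-a_\ep|\le C2^n\ep\le C\ep^{3/10}$. Hence $|\Delta\rho_\ep|\le C2^n/\ep$, and the gradient estimate on balls of radius $\ep$ yields $|\nabla\rho_\ep|\le C2^n$. It follows that $D_\ep\le Cn$.

The field $B+a_0\nabla\psi$ has the same flux as $B$ on admissible curves, and its length is at most $a_\ep$. So $\RR_{a_\ep}(B)\le1$. By Lemma~\ref{lem:london}, $\RR_\ep\le1+C\ep^c$, and thus $H^\ep_{c_1}\ge\Lambda/2-1$.

\step4{The vortex} Let $u=\min(1,\varrho/\ep)e^{i(\theta+\varphi)}$. Each ball of scale $r$ changes the energy by $\frac12a_0r\,\mathcal G(\psi_0)$, and there are at least $1/r$ such balls. Therefore
$$F_{\ep,a_\ep}(u,0)\le2\pi a_0\Lambda+C-cn,\qquad\ip{\mu(u,0)}B=\int_\Omega\nabla\theta\cdot J=4\pi a_0 .$$
For $h\le\Lambda$ we have $\|f^2-a_\ep\|_\infty+\|J_{f^2}-J\|_2\le C\ep^c$. By \eqref{split}, the minimal energy is at most $GL_\ep(\mathcal M)+2\pi a_0(\Lambda-2h)+C-cn$. This is less than $GL_\ep(\mathcal M)$ for $h=\Lambda/2-c'n$, if $c'$ is small and $n$ is large. Proposition~\ref{prop:split} gives $H_{c_1}\le\Lambda/2-c'n$, and the theorem follows. \qed

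\subsection{Proof of Theorem~\ref{thm:fixed}}
By Lemmas~\ref{lem:profile} and~\ref{lem:london},
$$\rho_\ep^2=a+O(\ep^c),\quad D_\ep\le C,\quad H^\ep_{c_1}=\frac\Lambda{2\RR_0}+o(1),\quad\ell_\ep=\ell_\ep(a,B_a)+o(1).$$
So \eqref{two sided} gives $H_{c_1}\ge\Lambda/(2\RR_0)-C+\ell_\ep/K$. If $\ell_\ep$ is bounded along a sequence $\ep\to0$, the compactness argument in Lemma~\ref{lem:taut} produces a maximizing curve. This settles the case where $\RR_0$ is not attained.

If it is attained, fix a maximizer with $d_\gamma>0$ and apply Proposition~\ref{prop:test} with $w=a$. As $f^2=a+O(\ep^c)$, for $h=O(\Lambda)$ we get
$$F_{\ep,f^2}(u,0)-h\ip{\mu(u,0)}{B_{f^2}}\le\pi|a\gamma|(\Lambda+C-2h\RR_0),$$
and hence $H_{c_1}\le\Lambda/(2\RR_0)+C$.

Now let $a\equiv1$. In Step 1 of the previous proof, with $a_0=1$, the axis is a maximizer. For the other case, take a smooth torus in $\Omega$ with a unit tangent field that has no closed orbit. Extend this field to $X\in C_c^\infty(\Omega,\R^3)$ with $|X|<1$ off the torus, and let $A_{0,\ex}=\curl X+(-\Delta)^{-1}\curl X$. Then $J_1=\curl X$, so $B_1-X$ is the gradient of a function vanishing on $\partial\Omega$. Closing long pieces of orbits shows that $\RR_0=1$. A curve of ratio $1$ would be a closed orbit, so none exists. \qed

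\section{Proof of the \texorpdfstring{$\ep$}{epsilon}-level estimate}\label{sec:eps}

Both sides of \eqref{main ineq} are continuous under bounded $H^1$ convergence of $u$. We may therefore assume that $u$ is smooth in $\R^3$, with $|u|\le M$. We write $j=j(u)$, $\omega=\omega_w$, $D=D_\ep(w)$, and
$$e_Y=\frac12|\nabla u-iYu|^2+\frac{(1-|u|^2)^2}{4M\ep^2},\qquad E=\int_\Omega e_0 .$$

\subsection{Ball construction with a bounded vector potential}
The next lemma adapts Jerrard's form \cite{Jer} of the ball construction, introduced independently by Sandier \cite{San}, and the Jacobian estimate of \cite{JS}. Its point is that the loss does not depend on the number of vortices. In its statement, $j$ and $e_Y$ are the planar quantities.

\begin{lemma}\label{lem:2d}
Let $\eta>0$ be small and $\ep\le s\le\eta^6\lambda$. Let $U\subset\R^2$ be open with $\diam U\le2\lambda$. Let $\phi:U\to[0,1]$ satisfy $|\nabla\phi|\le1/(\eta\lambda)$ and vanish within distance $\eta\lambda$ of $\partial U$. If $u:\R^2\to\C$ is smooth, $|u|\le M$, and $Y$ is measurable with $|Y|\le1/s$, then
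$$\int_Ue_Y\ge\frac12\Big(\log\frac s\ep-C\Big)_+\left(\Big|\int_Uj\cdot\nabla^\perp\phi\Big|-C\eta\,\mathcal E\right),\qquad\mathcal E:=\int_U(e_0+e_Y).$$
\end{lemma}

\begin{proof}
We have $|\int j\cdot\nabla^\perp\phi|\le C\eta^{-1}\mathcal E^{1/2}$, which proves the lemma if $\mathcal E\ge\eta^{-4}$. So we assume that $\mathcal E\le\eta^{-4}$ and that $s/\ep$ is large. Let $Z=\{x\in\overline U:|u|\le\tau\}$, where $\tau\in[\frac12,\frac34]$ is a regular value of $|u|$. We extend $e_Y$ and $\phi$ by zero outside $U$.

\step1{Circles} Consider a circle in $U$ of radius $t\ge\ep$, and let $\mathfrak m$ be the minimum of $\min(1,|u|)$ on it. The terms $\frac12|\nabla|u||^2+(1-|u|^2)^2/(4M\ep^2)$ contribute at least $c(1-\mathfrak m)^2/\ep$ to its energy. Indeed, if $|u|\le(1+\mathfrak m)/2$ on the whole circle, the potential suffices. Otherwise we bound the sum from below by $c\ep^{-1}|1-|u||\,|\nabla|u||$. In particular, the energy is at least $c/\ep$ if the circle meets $Z$.

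If $u$ has degree $d\ne0$ on the circle and $\sigma=t/|d|<s$, the phase contributes at least
$$\frac{\mathfrak m^2}{4\pi t}\Big(2\pi|d|-\frac{2\pi t}s\Big)^2\ge\mathfrak m^2\,\frac\pi\sigma\Big(1-\frac\sigma s\Big)^2 .$$
We minimize over $\mathfrak m$. For a large constant $C_0$, a circle that meets $Z$ or has degree $d$ thus carries energy at least $\Psi(t/|d|)$, where
$$\Psi(\sigma)=\Big(\frac{\sigma}{\pi(1-\sigma/s)^2}+C_0\ep\Big)^{-1},\qquad0<\sigma<s .$$
Let $I(\sigma)=\int_0^\sigma\Psi$. Then $I(\sigma)/\sigma$ is decreasing and at most $1/(C_0\ep)$, and
$$I(s)\ge\int_0^s\frac{\pi(1-2\sigma/s)}{\sigma+\pi C_0\ep}\,d\sigma\ge\pi\Big(\log\frac s\ep-C\Big)\ge1 .$$

\step2{Initial discs} Let $U'=\{x\in U:\dist(x,\partial U)\ge\eta\lambda/2\}$, and let $Z_i$ be the components of $Z$ that meet $U'$, say at $x_i$. Every circle centered at $x_i$ with radius less than $\frac12\min(\diam Z_i,\eta\lambda)$ lies in $U$ and meets $Z_i$. By Step 1, $\diam Z_i\le C\ep(1+\mathcal E)\le C\eta^2\lambda$. So the $Z_i$ are finitely many smooth compact subsets of $U$. Let $d_i=\deg(u,\partial Z_i)$.

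Let $\tilde\jmath=\chi(|u|)j/|u|^2$, where $\chi$ is smooth, vanishes on $[0,\frac13]$, and equals $1$ on $[\frac12,\infty)$. Then $\curl\tilde\jmath$ vanishes in $U\setminus Z$, and
$$|\curl\tilde\jmath|\le C|\nabla u|^2,\qquad\int_{Z_i}\curl\tilde\jmath=2\pi d_i,\qquad\|\tilde\jmath-j\|_{L^1(U)}\le C\ep\mathcal E .$$
Since $|Y|\le1/\ep$, we have $|\nabla u|^2\le Ce_Y$ on $Z$. Hence $\int_{Z_i}e_Y\ge c$ when $d_i\neq0$. Together with Step 1, this shows that for such $i$ the disc of center $x_i$ and radius $r_i=\max(4\ep,\diam Z_i)$ has energy at least $cr_i/\ep$.

By Vitali's lemma, we select disjoint discs among these whose triples cover them all. We then \emph{merge} the triples: as long as two closed discs meet, we replace them by a disc that contains both and has the sum of their radii. We obtain disjoint discs $\sB$ that cover all $Z_i$ with $d_i\ne0$, with radii $r_\sB\ge\ep$ and energy at least $r_\sB/(C_0\ep)$, if $C_0$ is large enough.

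\step3{Growth} Set $d_\sB=\sum_{Z_i\subset\sB}d_i$ if $\sB$ lies in the interior of $U'$, and $d_\sB=0$ otherwise. For small $\sigma$, every disc satisfies
\begin{equation}\label{growth}
r_\sB\ge\sigma|d_\sB|,\qquad\int_\sB e_Y\ge r_\sB\frac{I(\sigma)}\sigma .
\end{equation}
We increase $\sigma$ up to $s$. A disc is dilated about its center only when this is needed to keep $r_\sB\ge\sigma|d_\sB|$, and discs are merged when they touch. A disc that grows while the parameter goes from $\sigma_1$ to $\sigma_2$ gains energy at least $|d_\sB|(I(\sigma_2)-I(\sigma_1))$, by Step 1. So growth preserves \eqref{growth}. Stationary discs keep \eqref{growth} because $I(\sigma)/\sigma$ decreases. Merging and reaching $\partial U'$ happen finitely many times and also preserve it.

At $\sigma=s$ we find
$$I(s)\sum|d_\sB|\le\int_Ue_Y,\qquad\sum r_\sB\le s\mathcal E\le\eta^2\lambda .$$
In particular, $\phi$ vanishes on the discs not contained in the interior of $U'$, and it oscillates by at most $C\eta$ on each disc and each $Z_i$. Hence $|\int\phi\curl\tilde\jmath|\le2\pi\sum|d_\sB|+C\eta\mathcal E$. We integrate by parts and replace $\tilde\jmath$ by $j$, at a cost $C\ep\mathcal E/(\eta\lambda)\le C\eta\mathcal E$.
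\end{proof}

\subsection{Construction of the vorticity approximations}
We first select a level set of $u$ by averaging, as in \cite{HKL,ABO}.

\begin{lemma}\label{lem:level}
There are a finite sum $\Gamma$ of smooth admissible curves and a field $j_*$ with $\curl j_*=2\pi\Gamma$ in $\Omega$ such that
$$|\Gamma|\le CE,\qquad\|j_*-j\|_{L^1(\Omega)}\le C\ep E,\qquad\Big|\int_\Omega j\cdot\curl B-2\pi\ip\Gamma B\Big|\le C\ep^\alpha E .$$
\end{lemma}

\begin{proof}
Almost every $y\in\C$ with $|y|<\frac14$ is a regular value of $u$ and of $u|_{\partial\Omega}$. For such $y$, and with $\chi$ as above, let
$$\Gamma_y=u^{-1}(y)\cap\overline\Omega,\qquad j_y=\frac{j(u-y)}{|u-y|^2}-\nabla\big(\chi(|u|)\arg(1-y/u)\big).$$
Then $\curl j_y=2\pi\Gamma_y$ for the natural orientation, and Lemma~\ref{lem:flux} applies. We have $j_y=j/|u|^2$ where $|u|\ge\frac12$, and $|j_y|\le C|\nabla u|/|u-y|$ elsewhere. Thus, pointwise,
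$$\int_{|y|<1/4}|j_y-j|\,dy\le C|1-|u|^2|\,|\nabla u| .$$
The integral of the right-hand side is at most $C\ep E$. Its integral against $|\curl B|$ is at most $C\ep^\alpha E$, by \eqref{trace}. By the coarea formula, $\int|\Gamma_y|\,dy\le CE$. Chebyshev's inequality gives a value of $y$ for which all three bounds hold.
\end{proof}

Next we straighten $\Gamma$ at a scale $\delta$ by minimal connections in the cubes of a grid, an idea taken from \cite{Rom1}. Lengths of families of curves are counted with multiplicity.

\begin{prop}\label{prop:grid}
Let $1/\eta$ be a large integer and $\ep\le\eta^8\delta$. There is a finite family $T$ of polygonal curves in $\Omega$, each closed or with both endpoints within $2\delta$ of $\partial\Omega$, such that $|T|\le|\Gamma|$ and the following hold.
\begin{enumerate}
\item If $V$ is Lipschitz and vanishes within $2\delta$ of $\partial\Omega$, then $|\ip{\Gamma-T}V|\le C\delta|\Gamma|\,\|\nabla V\|_\infty$.
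\item If $\ep\le s\le\eta^8\delta$ and $|Y|\le1/s$, then
$$\int_\Omega we_Y\ge\pi\Big(\log\frac s\ep-C\Big)_+\Big((1-M\omega(2\delta))|wT|-C\eta\big(E+\|Y\|_{L^2(\Omega)}^2\big)\Big).$$
\end{enumerate}
\end{prop}

\begin{proof}
Take a grid of closed cubes $\CC$ of side $\delta$, each divided into cubes $q$ of side $\lambda=\eta^2\delta$. By averaging over translations, we may assume two things. First, $\Gamma$ avoids the edges of the large cubes and crosses their faces transversally, at no more than $C|\Gamma|/\delta$ points. Second, the part of $\Gamma$ within $2\eta\lambda$ of the faces of the small cubes has length at most $C\eta|\Gamma|$. We keep only the cubes $\CC\subset\Omega$.

Let $n_i$ and $p_i$ be the points where $\Gamma$ enters and leaves $\CC$. Let $T_\CC$ consist of the segments from $n_i$ to $p_i$, with the labeling that minimizes the total length. By duality \cite{BCL}, there is a $1$-Lipschitz function $\zeta_\CC$ on $\R^3$ with
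$$|T_\CC|=\sum_i\zeta_\CC(p_i)-\zeta_\CC(n_i).$$
Concatenating all the segments gives $T$. In each cube, $|T_\CC|\le|\Gamma\cap\CC|$ and $(\Gamma\cap\CC)-T_\CC$ has no boundary. So we may subtract a constant from $V$ in each cube, which proves (1).

For (2), mollify $\zeta_\CC$ at scale $\eta\delta$. Summed over all cubes, this changes the last identity by at most $C\eta|\Gamma|$. The gradient of the mollified function has length at most $1$ and oscillates by at most $C\eta$ on each small cube $q$. Let $\phi_q=\min\big(1,(\dist(\cdot,\R^3\setminus q)/(\eta\lambda)-1)_+\big)$. We obtain unit vectors $\xi_q$ such that, with $w_\CC=\min_\CC w$,
$$(1-M\omega(2\delta))|wT|\le\sum_\CC w_\CC|T_\CC|\le\sum_\CC w_\CC\sum_{q\subset\CC}|\ip\Gamma{\phi_q\xi_q}|+C\eta|\Gamma| .$$
Now $2\pi\ip\Gamma{\phi_q\xi_q}=\int_qj_*\cdot(\nabla\phi_q\times\xi_q)$. Replacing $j_*$ by $j$ costs in total $C\ep E/(\eta\lambda)\le C\eta E$. We apply Lemma~\ref{lem:2d} to the sections of $q$ by the planes orthogonal to $\xi_q$, and integrate:
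$$\int_qe_Y\ge\frac12\Big(\log\frac s\ep-C\Big)_+\left(\Big|\int_qj\cdot(\nabla\phi_q\times\xi_q)\Big|-C\eta\int_q(e_0+e_Y)\right).$$
Multiplying by $w_\CC$ and summing proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eps}}
Let $F=F_{\ep,w}(u,A)$, $P=\ip{\mu(u,A)}B$, and $\ell=\ell_\ep(w,B)\le\Lambda$.

\step1{Reductions} Changing the sign of $B$ if needed, we may assume $P>0$. We may also assume $F<\Lambda P$ and $D\le c_0\Lambda$, where the small constant $c_0$ is fixed below. Otherwise \eqref{main ineq} is trivial for $K_0\ge2/c_0$.

By Sobolev's inequality, $E+\|A\|_6^2\le CF$. Hence $P\le CF^{1/2}$, and so $P\le C\Lambda$. Lemma~\ref{lem:level} and \eqref{trace} give $P=2\pi\ip\Gamma B+O(\ep^\alpha F)$.

Let $\delta_0=\ep^{1/50}$. Since $\omega$ is nondecreasing, $\omega(C\delta_0)\le CD/\Lambda$. By Lemma~\ref{lem:cal}, the field $X=(1+CD/\Lambda)^{-1}X^{\delta_0}$ satisfies $|X|\le w$ for a suitable $C$. Define $L=\ip\Gamma X$. By \eqref{XB}, and for $c_0$ small,
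\begin{equation}\label{L}
2\pi L=\big(1+O(D/\Lambda)\big)P,\qquad0<L\le C\Lambda,\qquad F+E+|\Gamma|\le C\Lambda L .
\end{equation}

\step2{Choice of the scale} Let $\eta=\lceil\Lambda\rceil^{-4}$ and $\delta_k=\eta^{9k}\delta_0$ for $1\le k\le\lceil4\log\Lambda\rceil$. All these scales exceed $\ep^{1/40}$. Let $T_k$ be given by Proposition~\ref{prop:grid} with $\delta=\delta_k$. By its item (1),
\begin{equation}\label{TX}
|\ip{T_k}X-L|\le C\eta|\Gamma|\le\frac L{2\Lambda}.
\end{equation}
Suppose that a curve $\gamma$ of $T_k$ meets the support of $X$. Then it is closed or has length at least $\delta_0/2$. Joining its endpoints, if any, to $\partial\Omega$, we obtain an admissible curve $\bar\gamma$ with
\begin{equation}\label{extend}
|\bar\gamma|\le(1+\eta)|\gamma|,\qquad|\ip\gamma{X^{\delta_0}}-\ip{\bar\gamma}B|\le C\delta_0^\alpha|\gamma| .
\end{equation}
By \eqref{short}, there is a constant $\tau_1>0$ such that $\ip\gamma X\le\frac12|w\gamma|$ for each curve of $T_k$ of length less than $\tau_1$. We call these curves \emph{short} and denote their family by $T_k'$. The others are \emph{long}. Define the excess
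$$m_k=|wT_k|-L+L/\Lambda .$$
From $|X|\le w$, \eqref{TX}, and \eqref{L},
\begin{equation}\label{excess}
\frac12|wT_k'|+\frac L{2\Lambda}\le m_k\le C\Lambda L .
\end{equation}
Since $2^{4\log\Lambda}\gg\Lambda^2$, there is $k$ with $m_{k+1}\le2m_k$. We fix it and set
$$m=m_k,\qquad s=\eta^8\delta_k=\delta_{k+1}/\eta,\qquad N=|wT_{k+1}|\le L+2m .$$

\step3{The test field} Let $r_0,\kappa\in(0,\frac12)$ be constants to be chosen. Constants denoted $C$ do not depend on them, while $C'$ may. Let $d$ be the distance to the long curves of $T_{k+1}$, with $d=\infty$ if there are none. Set
$$t=\log\frac{r_0}s\le\frac\Lambda{40},\qquad g_0=\Big(\log\frac{r_0}{\max(d,s)}\Big)_+,\qquad g=g_0+\kappa L,\qquad W=\curl(gX).$$
We have $0\le g_0\le t$, with $g_0=t$ on the long curves. Also $|\nabla(g_0X)|+|W|\le C/s$, because $\Lambda/\delta_0\le1/s$. By Proposition~\ref{prop:grid}(1), \eqref{TX}, and \eqref{excess},
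\begin{equation}\label{gain}
\ip\Gamma{gX}\ge t\big(\ip{T_{k+1}}X-2|wT'_{k+1}|\big)-C\eta|\Gamma|+\kappa L^2\ge t(L-8m)-CL+\kappa L^2 .
\end{equation}

To bound $W$ in $L^2$ we use a weighted form of Hotelling's tube inequality \cite{Hot}. We have $|B(x',r)\setminus B(x,r)|\le\pi r^2|x-x'|$. Sliding a ball along each of the long curves, of which there are at most $CN$, we get
$$\mathcal V(r):=\int_{\Omega\cap\{d<r\}}w\le\pi r^2N+CNr^2(\omega(r)+r).$$
Since $|X|\le w$ and $|\nabla d|\le1$, it follows that
$$\int_\Omega\frac{|\nabla g_0\times X|^2}w\le\int_{\Omega\cap\{s<d<r_0\}}\frac w{d^2}\le\frac{\mathcal V(r_0)}{r_0^2}+2\int_s^{r_0}\frac{\mathcal V(r)}{r^3}\,dr\le2\pi tN+CDN .$$
By \eqref{tubes} and summation over the dyadic shells of $\{d<r_0\}$,
$$\int_\Omega(1+g_0)\big(|\nabla g_0|+g_0|\curl X|\big)|\curl X|+g_0^2\le CNr_0^\alpha .$$
Expanding $W=\nabla g_0\times X+(g_0+\kappa L)\curl X$, we conclude that
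\begin{equation}\label{cost}
\frac12\int_\Omega\frac{|W|^2}w+g^2\le(\pi t+CD+C\kappa r_0^\alpha L)(L+2m)+C\kappa^2L^2 .
\end{equation}
In particular, $\|W\|_2^2\le C\Lambda^2L$.

\step4{Completing the square} Pointwise,
$$\frac w2|\nabla_Au|^2=\frac w2|\nabla_{A+W/w}u|^2+W\cdot(j-|u|^2A)-\frac{|W|^2|u|^2}{2w}.$$
We integrate this identity and make three replacements.
\begin{itemize}
\item We replace $j$ by $j_*$, at a cost $C\ep s^{-1}E$.
\item We replace $|u|^2$ by $1$ in the last two terms, at a cost $C\ep s^{-1}E^{1/2}(\|A\|_6+\|W\|_2)$.
\item We replace $A+W/w$ by $Y=A\mathbf 1_{\{|A|\le1/s\}}+W/w$. The difference has $L^2$ norm at most $s^2\|A\|_6^3\le Cs^2\Lambda^2F^{1/2}$, so the cost is at most $Cs^2\Lambda^4L$.
\end{itemize}
By \eqref{L}, each cost is at most $L$. Next, $\int W\cdot j_*=2\pi\ip\Gamma{gX}$, and
$$\int_\Omega W\cdot A=\int_\Omega gX\cdot\curl A\le\frac12\int_\Omega g^2+\frac12\int_{\R^3}|\curl A|^2 .$$
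Since $w^2\ge w/M$, we arrive at
\begin{equation}\label{square}
F\ge\int_\Omega we_Y+2\pi\ip\Gamma{gX}-\frac12\int_\Omega\Big(\frac{|W|^2}w+g^2\Big)-CL .
\end{equation}
We have $|Y|\le C/s$ and $\|Y\|_{L^2(\Omega)}^2\le C\Lambda^2L$. Proposition~\ref{prop:grid}(2), applied to $T_k$ with $s/C$ in place of $s$, gives
\begin{equation}\label{inner}
\int_\Omega we_Y\ge\pi(\Lambda-t-C'D)(L+m).
\end{equation}
We insert \eqref{gain}, \eqref{cost}, and \eqref{inner} into \eqref{square}. The terms $tL$ cancel, and using $L\le C\Lambda$ we find
$$F\ge\pi(\Lambda-C'D)L+\pi(\Lambda-19t-C\kappa\Lambda-C'D)m+\kappa(2\pi-Cr_0^\alpha-C\kappa)L^2 .$$
Recall that $19t\le\Lambda/2$. Choosing first $r_0$ and $\kappa$, and then $c_0$, small enough, we obtain
\begin{equation}\label{final}
F\ge\pi(\Lambda-C'D)L+\Lambda m+\kappa L^2 .
\end{equation}

\step5{Conclusion} We claim that $\ell\le C(L+\Lambda m/L)$. This is clear if $m\ge L/4$, since $\ell\le\Lambda$. Otherwise, by \eqref{TX} and \eqref{excess}, $\ip{T_k}X\ge L-m$ and $|wT_k|\le L+m$. So some curve $\gamma$ of $T_k$ satisfies $\ip\gamma X\ge(1-2m/L)|w\gamma|>0$. By \eqref{extend} and $m\ge L/(2\Lambda)$, its extension has $|\bar\gamma|\le CL$ and $\RR_w(\bar\gamma,B)\ge1-Cm/L$. This proves the claim.

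Now \eqref{final} gives $F\ge\pi L(\Lambda-C'D+c\,\ell)$. Together with the first relation in \eqref{L}, this is \eqref{main ineq}. \qed

\begin{thebibliography}{RSS2}

\bibitem[ABM]{ABM} S. Alama, L. Bronsard, and J. A. Montero, \emph{On the Ginzburg--Landau model of a superconducting ball in a uniform field}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006).

\bibitem[ABO]{ABO} G. Alberti, S. Baldo, and G. Orlandi, \emph{Variational convergence for functionals of Ginzburg--Landau type}, Indiana Univ. Math. J. 54 (2005).

\bibitem[BJOS]{BJOS} S. Baldo, R. L. Jerrard, G. Orlandi, and H. M. Soner, \emph{Vortex density models for superconductivity and superfluidity}, Comm. Math. Phys. 318 (2013).

\bibitem[BCL]{BCL} H. Brezis, J.-M. Coron, and E. H. Lieb, \emph{Harmonic maps with defects}, Comm. Math. Phys. 107 (1986).

\bibitem[CIPP]{CIPP} G. Contreras, R. Iturriaga, G. P. Paternain, and M. Paternain, \emph{Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values}, Geom. Funct. Anal. 8 (1998).

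\bibitem[Dav]{Dav} E. B. Davies, \emph{Heat kernels and spectral theory}, Cambridge University Press, 1989.

\bibitem[DR]{DR} M. D\'iaz-Vera and C. Rom\'an, \emph{First critical field in the pinned three dimensional Ginzburg--Landau model of superconductivity}, arXiv:2507.10915.

\bibitem[DRY]{DRY} M. D\'iaz-Vera, C. Rom\'an, and K. Yamamoto, \emph{Clearing-out for the pinned three-dimensional Ginzburg--Landau model}, arXiv:2611.37912.

\bibitem[Fed]{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[HKL]{HKL} R. Hardt, D. Kinderlehrer, and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988).

\bibitem[Hot]{Hot} H. Hotelling, \emph{Tubes and spheres in $n$-spaces, and a class of statistical problems}, Amer. J. Math. 61 (1939).

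\bibitem[Jer]{Jer} R. L. Jerrard, \emph{Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. 30 (1999).

\bibitem[JS]{JS} R. L. Jerrard and H. M. Soner, \emph{The Jacobian and the Ginzburg--Landau energy}, Calc. Var. Partial Differential Equations 14 (2002).

\bibitem[LM]{LM} L. Lassoued and P. Mironescu, \emph{Ginzburg--Landau type energy with discontinuous constraint}, J. Anal. Math. 77 (1999).

\bibitem[Rom1]{Rom1} C. Rom\'an, \emph{Three dimensional vortex approximation construction and $\ep$-level estimates for the Ginzburg--Landau functional}, Arch. Ration. Mech. Anal. 231 (2019).

\bibitem[Rom2]{Rom2} C. Rom\'an, \emph{On the first critical field in the three dimensional Ginzburg--Landau model of superconductivity}, Comm. Math. Phys. 367 (2019).

\bibitem[Rom3]{Rom3} C. Rom\'an, \emph{First critical field in the pinned three-dimensional Ginzburg--Landau model: a matching upper bound}, arXiv:2510.20720.

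\bibitem[Rom4]{Rom4} C. Rom\'an, \emph{Metastability of the Meissner state in the three-dimensional Ginzburg--Landau model with pinning}, arXiv:2611.00398.

\bibitem[RSS1]{RSS1} C. Rom\'an, E. Sandier, and S. Serfaty, \emph{Bounded vorticity for the 3D Ginzburg--Landau model and an isoflux problem}, arXiv:2110.06858.

\bibitem[RSS2]{RSS2} C. Rom\'an, E. Sandier, and S. Serfaty, \emph{Vortex lines interaction in the three-dimensional magnetic Ginzburg--Landau model}, arXiv:2510.14910.

\bibitem[San]{San} E. Sandier, \emph{Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998).

\end{thebibliography}
\end{document}
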